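\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}

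\begin{document}

\title{Complete families of smooth space curves of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the isotrivial complete families of non-degenerate smooth complex space curves of large degree: the non-trivial ones are obtained by translating a curve on an elliptic quartic scroll. We also prove that the degree of any non-trivial complete family, isotrivial or not, is bounded linearly in terms of the genus. For $n\geq 20$, we determine the largest dimension of an isotrivial complete family of non-degenerate smooth curves of genus $\geq 2$ in $\bP^n$.
\end{abstract}
\maketitle

\section*{Introduction}

The base field is $\bC$. A \textit{complete family of smooth curves in $\bP^n$} is a closed subvariety $\cC\subset\bP^n\times B$, where $B$ is a proper integral variety, such that $\pi:\cC\to B$ is smooth with connected one-dimensional fibers. Its \textit{degree} $d$ and its \textit{genus} $g$ are those of the fibers, and its \textit{dimension} is that of the image of $B$ in the Hilbert scheme. It is \textit{trivial} if it has dimension $0$, and \textit{isotrivial} if the abstract curves $\cC_b$ are pairwise isomorphic. We only consider families whose members are all \textit{non-degenerate}, that is, contained in no hyperplane.

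Chang and Ran \cite{ChangRan1,ChangRan2} proved that such a family has dimension at most $n-2$. A general projection gives families of dimension $n-3$, so the problem is to understand the extremal ones. The first case is that of non-trivial families of space curves, whose existence was asked about in \cite[p.~57]{HM}. Their genus is at least $2$ by \cite[Theorem 3]{ChangRan2}. Benoist \cite{Benoist} found the first examples, which are isotrivial of genus $2$ and degree $5$, and showed that the base is never $\bP^1$. These results leave open which degrees may occur in a given genus $g\geq2$, and what the families look like.

Our main goal is to classify the isotrivial families, up to finitely many values of the degree. The answer is given by an elementary construction. Let $M_1,M_2$ be line bundles of degree $2$ on an elliptic curve $E$, with $M_1\otimes M_2^{-1}$ non-trivial of finite order. The ruled surface $Y=\bP(M_1\oplus M_2)$ is the normalization of a quartic surface with two double lines, and an elliptic curve isogenous to $E$ acts on $Y$. If a smooth curve $C\subset Y$ of genus $g\geq 2$ meets each of the two distinguished sections once, all its translates embed in $\bP^3$, with degree $2g+1$. We call the resulting families \textit{translation families} (see \S\ref{partrans}).

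\begin{thm}\label{main}
There is an integer $d_0$ with the following property. Every non-trivial isotrivial complete family of non-degenerate smooth space curves of degree $d\geq d_0$ over a curve is, after a finite base-change, the pull-back of a translation family. In particular $d=2g+1$.
\end{thm}

Smooth families of curves over an elliptic curve are isotrivial \cite[Th\'eor\`eme 4]{Szpiro}. Hence Theorem \ref{main} describes all the complete curves of geometric genus $1$ in the Hilbert scheme of non-degenerate smooth space curves of degree $d\geq d_0$ and genus $g$. They exist if and only if $d=2g+1$.

Our second theorem applies to all families.

\begin{thm}\label{main2}
There is a constant $c$ such that every non-trivial complete family of non-degenerate smooth space curves satisfies $d\leq 4g+c$.
\end{thm}

Thus, in each genus, only finitely many components of the Hilbert scheme of non-degenerate smooth space curves contain a complete curve. To our knowledge, this was only known for $g\leq 1$, by the theorem of Chang and Ran. Translation families show that the bound has the right order of magnitude.

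The first step of the proof also works in $\bP^n$. It shows that isotrivial extremal families disappear when $n$ is large.

\begin{thm}\label{main3}
Let $n\geq 20$ and $g\geq 2$. The largest dimension of an isotrivial complete family of non-degenerate smooth curves of genus $g$ in $\bP^n$ is $n-3$.
\end{thm}

Some condition on $n$ is needed. The value $n-2$ is attained for $n=3$, and also for $n=4$, by the translates of a smooth quadric section of a Horrocks--Mumford abelian surface \cite{HoMu}. For curves that are only immersed, it is attained for every $n$ (see \cite{ChangRan1,Tseng}).

The constants $d_0$ and $c$ come from a Noetherian induction, and we have not computed them. We do not decide whether non-isotrivial complete families of smooth complex space curves exist, a question raised in \cite{Benoist}. Theorem \ref{main2} only excludes them when $d>4g+c$.

\vspace{1em}

In section \ref{secnum}, we view $\cC$ as a smooth surface in the fourfold $\bP^3\times B$, and adapt the strategy that Ellingsrud and Peskine \cite{EP} used for surfaces in $\bP^4$. We find that the curves $\cC_b$ lie on quartic surfaces that move much more slowly than the curves do. These quartics may be very singular, and need not be constant. Section \ref{secquartic} deals with this difficulty, by showing that a weighted Euler characteristic of their normalization must be non-positive. Only cones and elliptic scrolls remain. They are treated in section \ref{secscroll}, where Theorems \ref{main} and \ref{main2} are proved. Section \ref{secPn} contains the proof of Theorem \ref{main3}.

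\section{Numerical constraints}\label{secnum}

In sections \ref{secnum} to \ref{secscroll}, a \textit{family} is a non-trivial complete family $\cC\subset\bP^3\times B$ of non-degenerate smooth curves over a smooth projective curve $B$. Recall that $g\geq 2$. An isotrivial family therefore becomes a product after a finite base-change. Projective bundles parametrize quotients.

\subsection{The invariants of a family}
Let $H$ be the hyperplane class, $F$ the numerical class of a fiber over $B$, and $\omega$ the class of $\omega_{\cC/B}$. We use the same letters for their pull-backs. On the surface $\cC$, set
$$\alpha:=H^2,\qquad \beta:=H\omega,\qquad \kappa:=\omega^2.$$
A finite base-change multiplies these three numbers by its degree. As the family is non-trivial, its members sweep out a surface, so that $\alpha>0$. If the family is isotrivial, then $\kappa=0$.

\begin{lem}\label{double}
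One has $4\beta+\kappa=(2d-6)\alpha$, $\beta>0$ and $0\leq d\kappa\leq (4g-4)\beta$.
\end{lem}

\begin{proof}
The normal bundle of $\cC$ is $N=T_{\bP^3}|_{\cC}/T_{\cC/B}$. Hence $c_1(N)=4H+\omega$ and $c_2(N)=6\alpha+4\beta+\kappa$. The class of $\cC$ in $\bP^3\times B$ is $dH^2+\alpha HF$, so the self-intersection formula gives $c_2(N)=2d\alpha$. This proves the equality.

The class $\omega$ is nef \cite{Arakelov}, so $\kappa\geq 0$. The other two inequalities follow from $((2g-2)H-d\omega)^2\leq 0$, which holds by the Hodge index theorem since this class is orthogonal to $F$.
\end{proof}

\subsection{Hyperplane sections}
The next lemma holds in any projective space, with the same definitions of $\alpha$ and $\beta$.

\begin{lem}\label{section}
Consider a complete family of non-degenerate smooth curves in $\bP^n$ over a smooth projective curve $B$. If a general hyperplane section of a general fiber imposes independent conditions on forms of degree $m$, then $\beta\leq(2m-1)\alpha$.
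\end{lem}

\begin{proof}
Let $D\subset\cC$ be the inverse image of a general hyperplane. It is finite and flat of degree $d$ over $B$. By hypothesis, the vector bundle $\pi_*\cO_D(mH)$ is generically generated by its global sections, so its degree is non-negative. By Riemann--Roch and adjunction, this degree is $m\alpha-\frac12(\alpha+\beta)$.
\end{proof}

\begin{prop}\label{smalldegree}
Suppose that the family is isotrivial with $d\geq 66$, or that $d\geq 4g+74$. Then its general member lies on a surface of degree at most $4$.
\end{prop}

\begin{proof}
By Lemma \ref{double}, $\beta/\alpha=(d-3)/2$ in the first case, and
$$\frac\beta\alpha\geq \frac{d(d-3)}{2d+2g-2}\geq\frac{2d(d-3)}{5d-78}$$
in the second. In both cases, $\beta/\alpha>2d/5+5$.

Let $\Gamma$ be a general plane section of a general fiber, and let $\sigma$ be the least degree of a plane curve containing $\Gamma$. We use its numerical character \cite{GP}. This is a sequence of integers $n_0\geq\dots\geq n_{\sigma-1}\geq\sigma$ such that $d=\sum_i(n_i-i)$ and such that $\Gamma$ imposes independent conditions on forms of degree $n_0-1$. Gruson and Peskine proved that $n_i\leq n_{i+1}+1$ for the general plane section of an integral curve. It follows that $n_0\leq d/\sigma+\sigma-1$, and Lemma \ref{section} gives
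$$\beta/\alpha\leq 2(d/\sigma+\sigma)-5.$$
Moreover $\sigma\leq\sqrt{2d}\leq d/5$. If $\sigma\geq 5$, we get $d/\sigma+\sigma\leq d/5+5$, which is a contradiction. Hence $\sigma\leq 4$. Since $d>\sigma(\sigma+1)$, Laudal's lemma \cite{Laudal} shows that the fiber lies on a surface of degree $\sigma$.
\end{proof}

\subsection{Curves on a surface of small degree}
Suppose that $d\geq 66$ and that the least degree $s$ of a surface containing a general $\cC_b$ is at most $4$. Then $s\geq 2$. This surface is integral, and it is unique because $d>s^2$. Its singular locus does not contain $\cC_b$, since the partial derivatives of its equation have degree $s-1$.

We obtain a morphism $B\to|\cO_{\bP^3}(s)|$. Let $h\geq 0$ be the degree of the pull-back of the hyperplane class. The corresponding divisor $\cS\subset\bP^3\times B$ is integral, has class $sH+hF$, and contains $\cC$. The purpose of this paragraph is to prove:

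\begin{prop}\label{slow}
There is a constant $c$ with the following property. Consider a family of degree $d\geq c$ that is isotrivial or satisfies $d\geq 4g+74$. Then
$$s=4,\qquad d^2h\leq c\alpha,\qquad g\leq cd.$$
\end{prop}

Blow up $\cC$ in $\bP^3\times B$, and let $X$ be the exceptional divisor. The strict transform $\widehat\cS$ of $\cS$ is an integral threefold of class $sH+hF-X$. The usual formulas for a blow-up give the following intersection numbers on $\widehat\cS$:
\begin{gather*}
H^3=h,\qquad H^2F=s,\qquad XH^2=\alpha,\qquad XHF=d,\\
X^2F=(4-s)d+2g-2,\qquad X^2H=(4-s)\alpha+\beta-dh,
\end{gather*}
\begin{equation}\label{X3}
X^3=c_1(N)\big(c_1(N)-sH-hF\big)-c_2(N),
\end{equation}
where the right-hand side of (\ref{X3}) is computed on $\cC$. Set
$$\tau:=\frac\alpha s-\frac{dh}{s^2},\qquad R:=X-\frac dsH-\tau F,$$
so that $RH^2=RHF=0$. Define
\begin{align}
\lambda&:=-R^2F=\frac{d^2}s+(s-4)d-(2g-2),\label{lambda}\\
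\rho&:=-R^2H=\Big(\frac{2d}s+s-4\Big)\alpha-\beta+dh-\frac{d^2h}{s^2}.\label{rho}
\end{align}

\begin{lem}\label{ineq}
The following inequalities hold:
\begin{enumerate}[(i)]
\item $\lambda\geq 0$ and $\rho\geq 0$,
\item $s\rho+h\lambda\leq(s-1)^2\alpha+2(s-1)dh$,
\item $-R^3\leq 2d^3h+3d\rho$,
\item $-R^3\leq 2d\rho+(\alpha-\tau)\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the Hodge index theorem on $\widehat\cS$ in the following form. If $A$ is nef, $Ay^2\geq 0$, $Ay\not\equiv0$ and $Axy=0$, then $Ax^2\leq 0$. Taking $x=R$, and $(A,y)=(F,H)$ or $(H,F)$, gives (i).

The argument for (ii) is modeled on \cite{EP}. The bundle $\cQ:=N(-H)$ on $\cC$ is globally generated, with $c_1(\cQ)=2H+\omega$ and $c_2(\cQ)=(2d-3)\alpha-\beta$. The equation of $\cS$ induces a non-zero morphism from $\cQ$ to a line bundle $M$ of class $(s-1)H+hF$. Write its image as $\cI_Z\otimes G$, where $Z$ is finite of length $z$, and $M-G$ is effective. As $\cI_Z\otimes G$ is globally generated, $z\leq G^2$. As $c_1(\cQ)$ is nef,
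$$c_2(\cQ)=G(c_1(\cQ)-G)+z\leq G\,c_1(\cQ)\leq M\,c_1(\cQ).$$
This reads $2d\alpha-s\beta-(2g-2)h\leq(2s+1)\alpha+2dh$, which is (ii) by (\ref{lambda}) and (\ref{rho}).

We next claim that $A:=dH+\alpha F-X$ is nef. We use cones, as in \cite{Mumford}. Project $\cC$ to $\bP^2\times B$ from a point $v\in\bP^3$ lying on no $\cC_b$. The image cycle has class $dH+\alpha F$, and the cone over it is a divisor of the same class in $\bP^3\times B$ that contains $\cC$. Fix $b\in B$ and $x\in\bP^3$, and let $v$ be general. If $x\notin\cC_b$, the cone avoids $(x,b)$. If $x\in\cC_b$, its fiber over $b$ is smooth at $x$, with tangent plane spanned by $v$ and the tangent line to $\cC_b$. These cones therefore cut out $\cC$ as a scheme, which proves the claim.

Set $k:=d-d/s$, so that $A=kH+(\alpha-\tau)F-R$. The class $A_0:=k(H-\frac hsF)-R$ satisfies $A_0H^2=0$, so it is not big. It is of the form $A-\mu F$, where $s\mu=AH^2\geq 0$. Siu's criterion \cite[Theorem 2.2.15]{Lazarsfeld}, applied to the nef classes $A$ and $\mu F$, shows that $A_0^3=A^3-3\mu A^2F\leq 0$. On the other hand,
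$$A_0^3=-2k^3h-3k\rho+3kh\lambda/s-R^3.$$
This proves (iii).

Finally, let $t:=\lambda/(ks)$. By (\ref{lambda}), $t\leq d/2$. One has $A(R-tH)F=0$ and $AHF>0$, so that
$$0\geq A(R-tH)^2=-R^3-(k+2t)\rho-(\alpha-\tau)\lambda+t^2AH^2.$$
This proves (iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{slow}]
Proposition \ref{smalldegree} shows that $s\leq 4$. Below, $O(x)$ is a quantity whose absolute value is at most an absolute constant times $x$, and $d$ is assumed to be large.

Since $\rho\geq0$ and $\beta\geq 0$, (\ref{rho}) gives $dh=O(\alpha)$. Hence $\tau=O(\alpha)$, and Lemma \ref{ineq} (i) and (ii) give
$$\rho=O(\alpha),\qquad h\lambda=O(\alpha).$$
Substituting in (\ref{rho}) the value of $\beta$ given by Lemma \ref{double}, we obtain
\begin{equation}\label{hestimate}
\frac{d^2h}{s^2}=\Big(\frac2s-\frac12\Big)d\alpha+\frac\kappa4+O(\alpha).
\end{equation}

Suppose that $d\geq 4g+74$. Then $\lambda=d^2/s+O(d)$, so that $d^2h=O(\alpha)$. As $\kappa\geq 0$, (\ref{hestimate}) forces $s=4$, and we are done.

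Suppose now that the family is isotrivial, so that $\kappa=0$. Since $\beta=O(d\alpha)$ and $g=O(d^2)$, (\ref{X3}) shows that $X^3=O(d\alpha)$. Expanding $X^3=(R+\frac dsH+\tau F)^3$, we deduce
\begin{equation}\label{cube}
R^3+\frac{d^3h}{s^3}+3\tau\Big(\frac{d^2}s-\lambda\Big)=O(d\alpha).
\end{equation}
If $s\leq 3$, (\ref{hestimate}) gives $2dh/s=(4-s)\alpha+O(\alpha/d)$. Then $h\lambda=O(\alpha)$ implies $\lambda=O(d)$, and $-R^3\leq O(d\alpha)$ by Lemma \ref{ineq} (iv). But
$$\frac{d^3h}{s^3}+3\tau\frac{d^2}s=\frac{d^2}{s^2}\Big(3\alpha-\frac{2dh}s\Big)=\frac{s-1}{s^2}d^2\alpha+O(d\alpha),$$
which contradicts (\ref{cube}).

Hence $s=4$, and (\ref{hestimate}) gives $d^2h=O(\alpha)$. Consequently $\tau=\alpha/4+O(\alpha/d)$, and $-R^3\leq O(d\alpha)$ by Lemma \ref{ineq} (iii). Since $d^2/4-\lambda=2g-2$, (\ref{cube}) shows that $g=O(d)$.
\end{proof}

\section{Slowly varying quartics}\label{secquartic}

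Let $S\subset\bP^3$ be an integral quartic surface, with normalization $S'$. Denote by $\chi$ the topological Euler characteristic, and set
$$\varepsilon(S):=\chi(S'\setminus\Sing S')+\sum_{P\in\Sing S'}\mult_PS'.$$
The main result of this section is an inequality in the direction opposite to that of Proposition \ref{slow}.

\begin{prop}\label{fast}
There is a constant $c$ with the following property. Consider a family of degree $d\geq c$ such that $s=4$ and $\varepsilon(\cS_b)>0$ for general $b\in B$. Then $\alpha\leq c(d+g)h$.
\end{prop}

The idea is to prove an identity of Chern numbers that would be absurd for a fixed quartic, and to bound the contribution of the degenerate quartics in terms of $h$.

\subsection{A parameter space}\label{parparam}
By Noetherian induction, it is enough to do the following. Given an irreducible closed subset $T_0\subset|\cO_{\bP^3}(4)|$ whose general member is integral, find a hypersurface $V\subset|\cO_{\bP^3}(4)|$ not containing $T_0$, and prove Proposition \ref{fast} for the families such that $B$ maps to $T_0$ but not to $V$. We may enlarge $V$ finitely many times. From now on, constants may depend on $T_0$ and on the choices made below, but not on the family.

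Choose a generically finite surjective morphism $T\to T_0$, with $T$ smooth, projective and connected. Let $T^\circ\subset T$ be the complement of the inverse image of $V$. Let $\cS_T\subset\bP^3\times T$ be the universal quartic, and let $\cS'$ be its normalization. We choose $T$ so that the singular points of the geometric generic fiber of $\cS'\to T$ are defined over $\bC(T)$, and so that they induce morphisms $T\to\bP^3$. They then extend to sections $P_1,\dots,P_r$ of $\cS'\to T$.

Let $\cY\to\cS'$ be a projective resolution of singularities such that:
\begin{enumerate}[(a)]
\item the ideal of $P_j$ generates an invertible ideal $\cO_\cY(-Z_j)$,
\item the quotient $\cN$ of the pull-back of $\Omega^1_{\cS'/T}$ by its torsion is locally free.
\end{enumerate}
Enlarging $V$, we may assume that, for $t\in T^\circ$, the surface $\cS'_t$ is the normalization of the integral quartic $\cS_{T,t}$, that its singular points are the distinct points $P_j(t)$, and that $\cY_t\to\cS'_t$ is a resolution. We also require $\cY\to\cS'$ to be an isomorphism above $T^\circ$ away from the $P_j$.

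We call a family \textit{admissible} if $s=4$, and if we are given a morphism $B\to T$ that induces $\cS$ and whose image meets $T^\circ$. The families that we have to treat become admissible after a finite base-change, which does not affect the inequality to be proved. Note that the pull-back of $V$ to $B$ has degree $h\deg V$.

For an admissible family, the generic point of $\cC$ maps to the smooth locus of $\cS_T\to T$. As $\cC$ is normal, $\cC\to\cS_T$ lifts to $\cS'$, and $\cC\to\cS'\times_TB$ is a closed immersion. After a sequence of blow-ups $\cC'\to\cC$, we obtain a morphism
$$f:\cC'\to\cY.$$
For $\zeta\in\CH^2(\cY)$, we denote by $f^*\zeta$ the degree of its pull-back. This number is unchanged if $\cY$ is blown up above $V$ and $\zeta$ is replaced by its pull-back.

\subsection{Zero-cycles on the generic fiber}

\begin{lem}\label{transfer}
Let $\zeta\in\CH^2(\cY)$ have positive degree on the generic fiber of $\cY\to T$. After enlarging $V$, there are constants $c_1,c_2>0$ such that every admissible family of sufficiently large degree satisfies
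$$f^*\zeta\geq c_1\alpha-c_2dh.$$
\end{lem}

\begin{proof}
Choose $m>0$ such that $m\zeta-H^2$ has positive degree on the generic fiber. By Bertini's theorem \cite{KA}, a zero-cycle representing it there is supported on a smooth geometrically connected curve. A positive multiple of this zero-cycle is a base-point free divisor on the curve.

Spread this out over $T^\circ$, enlarging $V$ if necessary, and blow up $\cY$ above $V$. We may then assume that the closure $\iota:\cG\hookrightarrow\cY$ of the curve is smooth, that the base-point free divisor extends to a globally generated line bundle $\cM$ on $\cG$, and that the components $\iota_i:W_i\hookrightarrow\cY$ of the inverse image of $V$ are smooth. The localization sequence for Chow groups gives $m'>0$ and $\cM_i\in\Pic(W_i)$ such that
$$m'(m\zeta-H^2)=\iota_*c_1(\cM)+\sum_i\iota_{i*}c_1(\cM_i).$$

If $d$ is large, the image of $f$ is not contained in $\cG$. It is not contained in any $W_i$ either. The projection formula shows that
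$$m'(mf^*\zeta-\alpha)=\deg(\cM|_{f^*\cG})+\sum_i\deg(\cM_i|_{f^*W_i}),$$
and the first term is non-negative. Choose an ample line bundle $\cA$ on $\cY$ such that all the $\cM_i\otimes\cA|_{W_i}$ are nef. The sum over $i$ is at least
$$-\sum_if^*\cA\cdot f^*W_i\geq -(h\deg V)\,f^*\cA\cdot F.$$

It remains to bound $f^*\cA\cdot F$. Since $H$ is big on the generic fiber, there is an $m''$ such that, after enlarging $V$, the class $m''H-\cA$ is represented above $T^\circ$ by an effective divisor flat over $T^\circ$. If $d$ is large, this divisor does not contain the image of a general $\cC_b$. Hence $f^*\cA\cdot F\leq m''d$.
\end{proof}

\subsection{Smooth curves through a singular point}
We need to know that a family of smooth curves cannot cross a singular point of a fixed normal surface, and that this is visible on jets of bounded order. Families of smooth arcs through a surface singularity were studied by Gonz\'alez-Sprinberg and Lejeune-Jalabert \cite{GSLJ}. We give a direct proof of the statement we use.

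\begin{lem}\label{jets}
Let $S'$ be a normal surface over an algebraically closed field $k$ of characteristic $0$. Let $P$ be a singular point of $S'$, and let $y\in\cO(S')$ vanish at $P$. Let $J_m$ be the scheme of morphisms $\gamma:\Spec k[u]/(u^{m+1})\to S'$ such that $\gamma^*y=u$. For large $m$, the closed subset $\{\gamma(0)=P\}$ of $J_m$ is open.
\end{lem}

\begin{proof}
We may assume that $S'$ is affine and that $P$ is its only singular point. In particular $S'$ is smooth where $y\neq0$. By Elkik's approximation lemma \cite[Lemme 1]{Elkik}, the following then holds for large $m$: every homomorphism of $k$-algebras $\cO(S')\to k[[u,v]]/(u^{m+1})$ sending $y$ to $u$ agrees modulo $u^2$ with a homomorphism $\cO(S')\to k[[u,v]]$.

Suppose that the subset is not open. There is then a $k[[v]]$-point of $J_m$ whose closed point belongs to it, and whose generic point does not. We obtain a homomorphism from $A:=\widehat\cO_{S',P}$ to $k[[u,v]]$ under which $y$ generates $(u)$, and the maximal ideal generates $(u,v^\mu)$ for some integer $\mu\geq1$. This homomorphism is finite. It is injective because $A$ is a domain of dimension $2$.

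Since $A$ is normal and $k$ has characteristic $0$, the trace makes $A$ a direct summand of the $A$-module $k[[u,v]]$. Hence $A/(y)$ is a subring and a direct summand of $k[[v]]$. Such a subring of a normal domain is normal, so $A/(y)$ is a discrete valuation ring. Then $A$ is regular, which is a contradiction.
\end{proof}

\begin{lem}\label{contact}
After enlarging $V$, there is a constant $c$ with the following property. For every admissible family and every $j$, either the section $P_j$ of $\cS'\times_TB\to B$ is contained in $\cC$, or $f^*(-Z_j^2)\leq ch$.
\end{lem}

\begin{proof}
Fix $j$, and let $y$ be one of the ratios of two homogeneous coordinates of $\bP^3$. Over the open subset of $T$ where $y$ is regular at $P_j$, consider the scheme $J$ of $m$-jets $\gamma$ in the fibers of $\cS'\to T$ such that $y$ is regular at $\gamma(0)$ and $\gamma^*y=y(P_j)+u$. It is of finite type. Let $\cI\subset\cO_J$ be the ideal generated by the pull-back of the ideal of $P_j$ under $\gamma\mapsto\gamma(0)$. Let $J'$ be the reduced union of the irreducible components of $J$ that are not contained in the zero locus of $\cI$.

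For large $m$, Lemma \ref{jets} shows that the zero locus of $\cI$ on $J'$ does not dominate $T$. Enlarging $V$, we may assume that it lies above $V$. Hence there is an integer $e$ such that $\cI\cO_{J'}$ contains the $e$-th power of the ideal of $V$. We choose $V$ and $e$ that work for all $y$ and $j$.

Suppose that $P_j$ is not contained in $\cC$, and let $x=P_j(b)$ be a point of $\cC$. For some choice of $y$, the function $u:=y-y(P_j)$ is a local parameter of $\cC_b$ at $x$. If $v$ is a local parameter of $B$ at $b$, then $\widehat\cO_{\cC,x}=\bC[[u,v]]$, and the ideal of $P_j$ generates $(u,v^{\mu_x})$ for some integer $\mu_x\geq1$. Reducing modulo $u^{m+1}$ gives a $\bC[[v]]$-point of $J$ on which $\cI$ generates $(v^{\mu_x})$. This point factors through $J'$. It follows that $\mu_x$ is at most $e$ times the multiplicity at $b$ of the pull-back of $V$.

Now $f^*(-Z_j^2)$ is the sum of the Hilbert--Samuel multiplicities of the ideals $(u,v^{\mu_x})$. Hence $f^*(-Z_j^2)=\sum_x\mu_x\leq eh\deg V$.
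\end{proof}

\subsection{The Nash bundle}
We may now give the:

\begin{proof}[Proof of Proposition \ref{fast}]
Set $\zeta:=c_2(\cN)+c_1(\cN)\sum_jZ_j$. Let us compute its degree on $\cY_t$, for $t\in T^\circ$. The dual of $\cN|_{\cY_t}$ is the pull-back of the Nash tangent bundle of $\cS'_t$. By MacPherson's theorem \cite{MacPherson}, its second Chern number is the Euler characteristic of $\cS'_t$ weighted by the local Euler obstruction $\Eu$. The function $\Eu$ is equal to $1$ on the smooth locus. At the singular points, the formula of Gonz\'alez-Sprinberg and Verdier \cite{GS} reads
$$\Eu(P_j(t))=\big(-Z_j^2-c_1(\cN)Z_j\big)\cdot\cY_t,$$
and $-Z_j^2\cdot\cY_t=\mult_{P_j(t)}\cS'_t$. Hence $\zeta\cdot\cY_t=\varepsilon(\cS_{T,t})$. This number does not depend on $t\in T^\circ$, and we may assume that it is positive.

Consider an admissible family of large degree. Suppose first that some $P_j$ is not contained in $\cC$. Apply Lemma \ref{transfer} to $-Z_j^2$. Together with Lemma \ref{contact}, it bounds $\alpha$ by a constant times $dh$, and we are done.

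We may thus assume that the $P_j$ define distinct sections $\sigma_j$ of $\pi$. As $\cC$ is a closed subscheme of $\cS'\times_TB$, the divisor $f^*Z_j$ is the pull-back of $\sigma_j$. For the same reason, the pull-back of $\Omega^1_{\cS'/T}$ to $\cC'$ surjects onto that of $\omega_{\cC/B}$. It also surjects onto $f^*\cN$, with torsion kernel. Hence the rank $2$ bundle $f^*\cN$ has a line bundle quotient of class $\omega$. This gives $f^*c_2(\cN)=\omega\cdot f^*c_1(\cN)-\kappa$, and therefore
\begin{equation}\label{nash}
f^*\zeta=f^*c_1(\cN)\cdot\Big(\omega+\sum_j\sigma_j\Big)-\kappa.
\end{equation}
The class $\omega+\sum_j\sigma_j$ is nef, because $\omega$ is nef and $(\omega+\sigma_j)\sigma_j=0$.

We claim that $\det\cN^{-1}$ has a non-zero section on the generic fiber of $\cY\to T$. Let $S$ be the generic quartic, $S'$ its normalization, and $\Omega$ a generator of the trivial line bundle $\omega_S$. As a rational $2$-form on the smooth locus of $S'$, $\Omega$ has poles along the conductor and no zeros. If $\varphi$ and $\psi$ are local functions on $S'$, then $(d\varphi\wedge d\psi)/\Omega$ is regular on the smooth locus, hence regular. Division by $\Omega$ thus defines a morphism $\det\cN\to\cO$, which is an isomorphism above the smooth locus of $S$. This proves the claim.

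Enlarging $V$, we find an integer $e\geq 0$ such that $eV-c_1(\cN)$ is represented by an effective divisor on $\cY$ that does not contain the image of $f$. By (\ref{nash}) and $\kappa\geq 0$,
$$f^*\zeta\leq (eh\deg V)(2g-2+r).$$
Lemma \ref{transfer}, applied to $\zeta$, concludes the proof.
\end{proof}

\subsection{Quartics with $\varepsilon\leq 0$}
We say that an integral quartic surface is an \textit{elliptic scroll} if its normalization is a $\bP^1$-bundle over an elliptic curve whose fibers are mapped to lines.

\begin{lem}\label{classif}
An integral quartic $S$ with $\varepsilon(S)\leq 0$ is a cone or an elliptic scroll.
\end{lem}

\begin{proof}
Let $Y$ be the minimal resolution of the normalization $S'$, and let $q$ be its irregularity. A generator of $\omega_S$ is a rational $2$-form on $Y$. Write its divisor as $-D$. The image of $D$ in $S'$ is the conductor, and $-D$ is nef over $S'$, so $D$ is effective by the negativity lemma. If $D=0$, then $S$ is normal with rational singularities, and $q=h^1(S,\cO_S)=0$. If $D\neq0$, then $Y$ is birationally ruled.

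Suppose that $q\geq 2$. Then $K_Y^2\leq 8(1-q)\leq-8$ and $K_YH\leq 0$, so that $(K_Y+H)^2<0$. By the cone theorem, $K_Y+H$ is negative on a $K_Y$-negative extremal ray. This ray is not spanned by a $(-1)$-curve: such a curve would be contracted in $S'$, and the resolution is minimal. Hence $Y$ is a $\bP^1$-bundle whose fibers are mapped to lines. Its base maps birationally to a curve of degree $4$ in the Pl\"ucker quadric. Having genus $\geq2$, this curve is plane, and its plane is contained in the quadric. So the lines are coplanar, which is absurd, or concurrent. Thus $S$ is a cone.

Suppose that $q\leq 1$. We have $\chi(S')\leq\varepsilon(S)\leq 0$, and the first inequality is strict if $S'$ is singular. Since the exceptional curves of $Y\to S'$ have a negative definite intersection matrix, $b_3(S')=b_3(Y)=2q$. The space $H^1(S',\mathbb{Q})$ is the subspace of $H^1(Y,\mathbb{Q})$ of classes that vanish on the exceptional locus. If $q=0$, or if an exceptional curve dominates the Albanese curve $E$ of $Y$, then $b_1(S')=0$ and $\chi(S')\geq1$. Hence $q=1$ and $Y\to E$ factors through $S'$. Then $b_1(S')=2$ and $b_2(S')\geq 2$, so that $\chi(S')\geq0$. We conclude that $S'=Y$ is smooth with $b_2=2$. It is therefore a $\bP^1$-bundle over $E$.

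Let $\ell$ be the class of a fiber, and write $K_Y\equiv-2\xi$, so that $\xi^2=0$ and $\xi\ell=1$. Write $H\equiv a\xi+a'\ell$. Then $aa'=2$, and $a'$ is an integer because $H^2+HK_Y$ is even. If $a=1$, then $S$ is an elliptic scroll. Suppose that $a=2$. A section of minimal self-intersection $-e$ has degree $1-e$. This is at least $2$, since $H$ is ample and globally generated. Hence $e<0$ and $\xi$ is nef. By Kodaira vanishing, $h^0(Y,H)=\frac12(H^2-HK_Y)=3$, which is absurd.
\end{proof}

\section{Curves on elliptic scrolls}\label{secscroll}

Let $Y$ be the normalization of an elliptic scroll. With the above notation, $H\equiv\xi+2\ell$ and $K_Y\equiv-2\xi$. A smooth curve $C\subset Y$ of class $k\xi+j\ell$ has degree and genus
\begin{equation}\label{dg}
d=2k+j,\qquad g=(k-1)j+1.
\end{equation}
If $g\geq 2$, then $k\geq 2$ and $j\geq 1$, so that
\begin{equation}\label{dg2}
2g+1-d=(2k-3)(j-1)\geq 0.
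\end{equation}

\subsection{Translation families}\label{partrans}
Let $M_1$ and $M_2$ be line bundles of degree $2$ on an elliptic curve $E$, such that $\eta:=M_1\otimes M_2^{-1}$ has finite order $m\geq 2$. Let $p:Y=\bP(M_1\oplus M_2)\to E$ be the ruled surface, and let $E_1,E_2$ be its two distinguished sections. The morphism $\nu:Y\to\bP^3$ defined by $\cO_Y(1)$ sends them to two disjoint lines $L_1,L_2$, and $\nu^{-1}(L_i)=E_i$ as schemes.

The complement of $L_1\cup L_2$ is a $\mathbb{G}_m$-torsor over $\bP^1\times\bP^1$. The surface $Y\setminus(E_1\cup E_2)$ is its restriction to $E$, embedded in $\bP^1\times\bP^1$ by $M_1$ and $M_2$. Hence $\nu$ is an embedding away from $E_1\cup E_2$. It follows that $\nu$ embeds every smooth curve $C\subset Y$ such that $C\cdot E_1=C\cdot E_2=1$.

Such curves exist in every genus $g\geq 2$. Indeed, let $z_i$ be an equation of $E_i$, and let $x\in E$. A member of $|gE_1+p^*x|$ has an equation $\sum_{i=0}^ga_iz_1^iz_2^{g-i}=0$, where the $a_i$ are sections of line bundles of degree $1$ on $E$, two consecutive ones differing by $\eta^{\pm1}$. This ample linear system has exactly two base points, one on each $E_i$, at which its general member meets $E_i$ transversally. The general member is thus smooth and connected. By (\ref{dg}), it has genus $g$ and degree $2g+1$.

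Let $E'\to E$ be the cyclic isogeny of degree $m$ that trivializes $\eta$. Then $Y=(E'\times\bP^1)/\mu_m$, so that $E'$ acts on $Y$. This action preserves each $E_i$, and is transitive on it.

\begin{Def}
Let $C\subset Y$ be a smooth connected curve of genus $g\geq 2$ such that $C\cdot E_1=C\cdot E_2=1$. The family of curves $\nu(t\cdot C)$, for $t\in E'$, or its image by an automorphism of $\bP^3$, is a \textit{translation family}.
\end{Def}

The members of a translation family are smooth. They are non-degenerate, as they lie on an integral quartic and have degree $2g+1>4$. The family is non-trivial because the point of $\nu(t\cdot C)$ lying on $L_1$ moves.

\subsection{The classification}
Cones are excluded by the following remark.

\begin{lem}\label{cone}
Let $\cV$ be a rank $2$ quotient bundle of $\cO_\Gamma^{\oplus4}$ of degree $4$ on a smooth projective curve $\Gamma$, and suppose that $\cV$ surjects onto $\cO_\Gamma$. If a smooth connected curve $C\subset\bP(\cV)$ embeds in $\bP^3$, its degree and its genus satisfy $2g-2\geq\frac14(d-1)^2-2d$.
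\end{lem}

\begin{proof}
Write $C\equiv kH+j\ell$, so that $d=4k+j$. The trivial quotient gives a section of class $H-4\ell$ that is contracted in $\bP^3$. Its intersection number with $C$ is $j$, so $j\in\{0,1\}$. The canonical class of $\bP(\cV)$ is $-2H+(2g(\Gamma)+2)\ell$, and adjunction gives $2g-2\geq 4k^2-2d$.
\end{proof}

\begin{prop}\label{onscroll}
Consider a family of sufficiently large degree that is isotrivial or satisfies $d\geq 4g+74$. Then $s=4$, and $\cS_b$ is an elliptic scroll for general $b\in B$.
\end{prop}

\begin{proof}
By Proposition \ref{slow}, $s=4$, $d^2h=O(\alpha)$ and $g=O(d)$. If $\varepsilon(\cS_b)>0$ for general $b$, Proposition \ref{fast} gives $\alpha=O(dh)=O(\alpha/d)$. This is impossible for large $d$, because $\alpha>0$. By Lemma \ref{classif}, the general $\cS_b$ is a cone or an elliptic scroll. Suppose that it is the cone over a plane curve with normalization $\Gamma$. Then $\cC_b$ lifts to $\bP(\cO_\Gamma\oplus\cO_\Gamma(1))$, and Lemma \ref{cone} contradicts $g=O(d)$.
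\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $d\geq 4g+74$, and that $d$ is large enough for Proposition \ref{onscroll} to apply. A general $\cC_b$ lifts to the normalization of an elliptic scroll. Then $d\leq 2g+1$ by (\ref{dg2}), which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a base-change, $\cC=C\times B$. By Proposition \ref{onscroll}, the geometric generic fiber of $\cS\to B$ is an elliptic scroll. Its base is an elliptic curve dominated by $C$, with some degree $k\geq2$. Quotients of the Jacobian of $C$ are defined over $\bC$. So, after another base-change, the ruling induces a morphism
$$\phi:C\times B\to E\times B,\qquad (x,b)\mapsto(\phi_0(x)+t(b),b),$$
where $\phi_0:C\to E$ has degree $k$ and $t:B\to E$ is a morphism.

We first extend the scroll over the whole of $B$. Each fiber of $\phi$ is a subscheme of $\bP^3$ of length $k\geq 2$. The general one spans a line, so all of them do, by semicontinuity. Hence the image $\cV$ of $\cO_{E\times B}^{\oplus4}\to\phi_*\cO_\cC(1)$ is a vector bundle of rank $2$. The threefold $Z:=\bP(\cV)$ contains $\cC$ as a divisor, and maps birationally to $\cS$.

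The restrictions $\cV_b$ are globally generated of degree $4$. Since $g=O(d)$, Lemma \ref{cone} shows that none of them has a non-zero morphism to $\cO_E$. So $h^1(E,\cV_b)=0$ and $h^0(E,\cV_b)=4$. As the $\cC_b$ are non-degenerate, the direct image of $\cV$ on $B$ is $\cO_B^{\oplus 4}$. Grothendieck--Riemann--Roch then gives $c_1(\cV)^2=2c_2(\cV)$.

We now show that the scroll is constant. Set $u:=\frac12c_1(\cV)$ and $\xi:=H-u$. The class $\xi^2=u^2-c_2(\cV)=-u^2$ is a pull-back from $E\times B$. Moreover $c_1(T_{Z/B})=2\xi$ and $c_2(T_{Z/B})=0$. Write $\cC\equiv k\xi+A$, where $A$ is a class on $E\times B$. By adjunction, $\omega$ is the restriction of $(k-2)\xi+A$. The exact sequence
$$0\to T_{\cC/B}\to T_{Z/B}|_\cC\to\cO_\cC(\cC)\to0$$
shows that $\omega\cdot\cO_\cC(\cC)=0$. This equality and $\kappa=0$ read
\begin{align*}
k\cdot k(k-2)u^2&=(3k-2)A^2,\\
(k-2)\cdot k(k-2)u^2&=(3k-4)A^2,
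\end{align*}
where the intersection numbers are computed on $E\times B$. Since $k(3k-4)-(k-2)(3k-2)=4k-4$ is not zero, $A^2=(k-2)u^2=0$. It follows that
$$\alpha=(\xi+u)^2(k\xi+A)=2uA,\qquad \beta=(\xi+u)(k\xi+A)((k-2)\xi+A)=(2k-2)uA.$$
Lemma \ref{double} now gives $d=2k+1$. Hence $j=1$ and $g=k$ in (\ref{dg}). As $d$ is large, $k\geq 3$, so that $u^2=0$ and $h=(\xi+u)^3=2u^2=0$. Thus $\cS=S\times B$ for a fixed elliptic scroll $S$.

It remains to identify $S$ and the family. Write the normalization of $S$ as $p:Y=\bP(\cV_0)\to E$, with $\cO_Y(1)=\cO_Y(H)$. Since $\cV_0$ is ample and globally generated, its line bundle quotients have degree at least $2$. By Atiyah's classification \cite{Atiyah}, $\cV_0$ is a sum $M_1\oplus M_2$ of line bundles of degree $2$, or a non-split extension of a line bundle by itself. In the first case $M_1\not\simeq M_2$, as $S$ is not a quadric. Let $D$ be the sum of the two distinguished sections in the first case, and twice the distinguished section in the second. Then $D\equiv-K_Y$, and $Y\setminus D$ is a non-trivial torsor over $E$ under $\mathbb{G}_m$ or $\mathbb{G}_a$ respectively.

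Let $f:C\times B\to Y$ be the lift of the projection to $S$. The bundle $f^*T_Y$ contains $T_{\cC/B}$ as a subbundle, and has vanishing second Chern number. Hence $\omega\cdot f^*D=-\kappa=0$. As $\omega\equiv(2g-2)(\{x\}\times B)$, the set $f(\{x\}\times B)$ is disjoint from $D$ for general $x\in C$. It is not a point, because $\beta>0$. The torsor $Y\setminus D$ is therefore trivialized by a finite morphism $B\to E$. Taking the trace excludes the case of $\mathbb{G}_a$. Taking the norm shows that $M_1\otimes M_2^{-1}$ has finite order. So $Y$ is one of the surfaces of \S\ref{partrans}, and the curves $f(C\times\{b\})$ meet each $E_i$ once, since $j=1$.

Let $w:Y\to\bP^1/\mu_m$ be the projection. It is invariant under $E'$, and $(p,w)$ is finite. For general $x$, the morphism $b\mapsto w(f(x,b))$ is not surjective, hence is constant. Fix $b_0\in B$, and write $p(f(x,b))=p(f(x,b_0))+t'(b)$. After a base-change, $t':B\to E$ lifts to a morphism $t'':B\to E'$ with $t''(b_0)=0$. The morphism $b\mapsto(-t''(b))\cdot f(x,b)$ takes its values in a fiber of $(p,w)$, so it is constant. Thus $f(x,b)=t''(b)\cdot f(x,b_0)$, and the family is the pull-back by $t''$ of a translation family.
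\end{proof}

\section{Isotrivial families in $\bP^n$}\label{secPn}

In higher dimension, the double point formula and Lemma \ref{section} contradict each other.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $C$ be a smooth curve of genus $g$, and let $L$ be a line bundle of large degree on $C$. Consider the projective space of $(n+1)$-tuples of sections of $L$. The tuples that fail to generate $L$ on a given subscheme of length $2$ have codimension $n$. Hence those that do not define a non-degenerate embedding have codimension at least $n-2$. A general linear subspace of dimension $n-3$ avoids them. As $C$ has finitely many automorphisms, this gives a family of dimension $n-3$.

Suppose now that there is an isotrivial family of dimension at least $k:=n-2$. Passing to a subvariety of the base and to an alteration, we may assume that $B$ is smooth projective of dimension $k$, that it maps generically finitely to the Hilbert scheme, and that $\cC=C\times B$. Write the K\"unneth decomposition of $H$ as
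$$H=d\,p+\gamma+e,$$
where $p$ is the class of a point of $C$ and $e\in H^2(B,\mathbb{Q})$. Then $\gamma^2=-2p\,\theta$, where $\theta$ is the pull-back of the theta class by $B\to\Pic^d(C)$ \cite[VIII.2]{ACGH}. Consequently,
\begin{equation}\label{push}
\pi_*\varphi(H)=d\varphi'(e)-\theta\varphi''(e)
\end{equation}
for every power series $\varphi$. The classes $e$ and $\theta$ are nef. Moreover $e^k>0$, because evaluation at sufficiently many points of $C$ gives a generically finite morphism from $B$ to a power of $\bP^n$. Set
$$\sigma_1:=k\,\frac{e^{k-1}\theta}{e^k},\qquad\sigma_2:=\binom k2\frac{e^{k-2}\theta^2}{e^k}.$$
By (\ref{push}), $H^{k+1}=(k+1)(d-\sigma_1)e^k$, so that $\sigma_1\leq d$.

Let $\Delta\subset C\times C\times B$ be the diagonal, and let $H_1,H_2$ be the two pull-backs of $H$. The rank $2$ bundle with fibers $H^0(\cC_b,\cO(1)|_{x+y})$ has Chern roots $H_1$ and $H_2-\Delta$. It is a quotient of $\cO^{\oplus n+1}$, with kernel of rank $n-1$. Hence the term of degree $n$ of $(1-H_1)^{-1}(1-H_2+\Delta)^{-1}$ vanishes. By (\ref{push}), the direct image of this series on $B$ is
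\begin{multline*}
\Big(\pi_*\frac1{1-H}\Big)^2-\pi_*\frac1{(1-H)^2(1-H-\omega)}\\
=\frac{d^2-3d-(2g-2)}{(1-e)^4}-\frac{4(d-3)\theta}{(1-e)^5}+\frac{4\theta^2}{(1-e)^6}.
\end{multline*}
Taking the term of degree $k$ and dividing by $\binom{k+3}3e^k$, we obtain
\begin{equation}\label{doublen}
2g-2=(d-3)(d-\sigma_1)+\tfrac25\sigma_2.
\end{equation}

Set $m:=\lceil\frac{d-1}{n-1}\rceil$. By Castelnuovo's theory \cite[III.2]{ACGH}, a general hyperplane section of any $\cC_b$ imposes independent conditions on forms of degree $m$, and
$$g\leq\sum_{i=1}^{m-1}\big(d-1-i(n-1)\big)\leq\tfrac12(m-1)(d-1).$$
In particular $m\geq2$, and $\delta:=\frac{2g-2}{4m-2}$ satisfies $0<\delta<d/4$. Set $\tau:=d-\delta$. For the restriction of the family to a curve mapping to $B$, the numbers $\alpha$ and $\beta$ are the degrees of $2(de-\theta)$ and $(2g-2)e$. Lemma \ref{section} therefore says that $\tau e-\theta$ is nef.

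We claim that
\begin{equation}\label{bonf}
1-\frac{\sigma_1}\tau+\frac{\sigma_2}{\tau^2}\geq 0.
\end{equation}
By continuity, it suffices to prove this when the classes $\theta$ and $\tau e-\theta$ are represented by K\"ahler forms. The eigenvalues $x_1,\dots,x_k$ of the first form with respect to the sum of the two lie in $[0,1]$. Hence $1-\sum_i x_i+\sum_{i<j}x_ix_j\geq\prod_i(1-x_i)\geq0$, and integration over $B$ proves the claim.

By (\ref{bonf}), $\sigma_2\geq\tau\delta-\tau(d-\sigma_1)$. Since $d-\sigma_1\geq0$ and $d-3\geq\frac25\tau$, (\ref{doublen}) gives $2g-2\geq\frac25\tau\delta$. Thus $\frac34d<\tau\leq10m-5$. But $d\geq(m-1)(n-1)+2\geq19m-17$. These inequalities imply $17m<31$, which contradicts $m\geq 2$.
\end{proof}

\end{document}
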